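# Large deviations for the top eigenvalues of deformed Wigner matrices: many outliers and non-Gaussian entries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maïda proved a large deviation principle (LDP) for the largest eigenvalue of a rank-one deformation of the GOE or GUE. We prove a joint LDP for all the top eigenvalues under a deformation with an arbitrary limiting spectrum and any number of outliers. This settles a conjecture of Boursier and Guionnet. We then prove the same LDP for real sharp sub-Gaussian Wigner matrices, such as Rademacher matrices, deformed by a diagonal matrix and finitely many delocalized spikes. The lower tail is universal for all sub-Gaussian entries. For rank-one deformations of Rademacher matrices, our delocalization condition is necessary and sufficient for Maïda's LDP to hold at every spike strength.

## 1. Introduction

### 1.1 Previous results

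Consider a Wigner matrix plus a deterministic matrix $B$.

For Gaussian entries, Maïda [16] proved an LDP for the largest eigenvalue when $B$ has rank one. Finite rank was treated in [2, 12], and eigenvectors in [4]. McKenna [17] allowed $B$ to have full rank but no outliers. Boursier and Guionnet [5] proved the LDP for the extreme eigenvalue when $B$ has full rank and one outlier. They conjectured a joint LDP with an additive rate function for $k$ outliers [5, Conjecture 1].

For non-Gaussian entries and $B=0$, the Gaussian rate function holds in the sharp sub-Gaussian class [11, 12]. For other sub-Gaussian laws it holds near the edge and fails far from it [1, 9]. For sharp sub-Gaussian entries, [17, 14] treat diagonal $B$ without outliers. To my knowledge, no LDP was known for a non-Gaussian sub-Gaussian matrix with a deterministic spike, even a Rademacher matrix plus $\theta\mathbf 1\mathbf 1^T/N$.

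### 1.2 New results

Write $\lambda_1(M)\ge\lambda_2(M)\ge\cdots$ for the eigenvalues of $M$, repeating the last one to get an infinite sequence. Let $Z$ be an $N\times N$ GOE ($\beta=1$) or GUE ($\beta=2$) matrix, with density proportional to $\exp(-\frac{\beta N}4\operatorname{Tr}Z^2)$.

**Assumption A.** The matrices $B=B_N$ are deterministic, self-adjoint (real if $\beta=1$) and bounded in norm. Their empirical spectral distributions (ESDs) converge to $\nu$, and $\lambda_i(B)\to\theta_i$ for each fixed $i$.

Let $r=\max\operatorname{supp}\nu$, so that $\theta_i\ge r$. For $w>r$ put
$$G(w)=\int\frac{\nu(dy)}{w-y},\qquad g=-G',\qquad H(w)=w+G(w),$$
and extend these to $w=r$ by limits. The function $H$ is strictly convex. Set $\rho(\theta)=\inf_{w>\theta}H(w)$ and $x_*=\rho(r)$. For $x\ge x_*$ write $\{w\ge r:H(w)\le x\}=[\omega_-(x),\omega(x)]$. For $\theta\ge r$ define
$$\gamma_\theta(x)=\theta\vee\omega_-(x),\qquad I_\theta(x)=\frac12\int_{\gamma_\theta(x)}^{\omega(x)}(x-H(w))\,dw .$$
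The integral is oriented, and we set $I_\theta=\infty$ on $(-\infty,x_*)$. This is the one-outlier rate function of [5]. If $c_1$ is the minimizer of $H$, then
$$2I_\theta(x)=\int_\theta^\infty(x-H)_++\int_{c_1}^{\theta\vee c_1}(H-x)_+\qquad(x\ge x_*).$$
So for $x\ge x_*$ the function $I_\theta(x)$ is nonnegative, jointly continuous, and convex in $x$. It vanishes only at $x=\rho(\theta)$, and $I_\theta'=\frac12(\omega-\gamma_\theta)$.

For $x\in\mathbb R^{\mathbb N}$ let $\mathcal I(x)=\sum_{i\ge1}I_{\theta_i}(x_i)$ if $x_1\ge x_2\ge\cdots$, and $\mathcal I(x)=\infty$ otherwise. We use the product topology, and the speed is always $N$.

**Theorem 1.** Under Assumption A, $(\lambda_i(B+Z))_{i\ge1}$ satisfies the LDP with good rate function $\beta\mathcal I$.

By contraction, the top $k$ eigenvalues have the rate function
$$\beta\sum_{i\le k}I_{\theta_i}(x_i)+\beta\sum_{i>k}I_{\theta_i}\big(x_k\wedge\rho(\theta_i)\big),\qquad x_1\ge\dots\ge x_k\ge x_* .$$
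If $\theta_{k+1}=r$, the second sum vanishes. Up to sign and scaling, this case is the conjecture of [5]. Theorem 1 also allows the number of outliers to grow with $N$.

Now let $W$ be real symmetric, with $W_{ij}=\xi_{ij}/\sqrt N$ for $i<j$ and $W_{ii}=\sqrt{2/N}\,\xi_{ii}$. The variables $(\xi_{ij})_{i\le j}$ are independent and centered, and for some constant $K$,
$$\mathbb E\xi_{ij}^2=1\ \ (i<j),\qquad \mathbb E\xi_{ii}^2\le1,\qquad \mathbb Ee^{t\xi_{ij}}\le e^{Kt^2/2}\ \ (i\le j,\ t\in\mathbb R).$$
The case $K=1$ is called *sharp sub-Gaussian*. Let $P_S$ be the coordinate projection onto $S\subset\{1,\dots,N\}$.

**Assumption B.** $B=D+A$, where $D$ is real diagonal with $\limsup_N\max_iD_{ii}\le r$, and $A$ is real symmetric of bounded rank with $\max_{|S|\le\sqrt N}\|AP_S\|\to0$.

For $x\ge x_*$ and $0<\kappa\le1$ put
$$V(x)=\frac12\int_{x_*}^x(\omega(z)-r)\,dz,\qquad I^\kappa_\theta(x)=\min_{x_*\le y\le x}\big\{I_\theta(y)+\kappa(V(x)-V(y))\big\}.$$
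Set $I^\kappa_\theta=\infty$ below $x_*$, and define $\mathcal I^\kappa$ from the $I_{\theta_i}^\kappa$ in the same way as $\mathcal I$.

**Theorem 2.** There is $\kappa=\kappa(K)\in(0,1]$, with $\kappa(1)=1$, such that under Assumptions A and B the sequence $(\lambda_i(B+W))_{i\ge1}$ satisfies the large deviation lower bound with rate $\mathcal I$ and the upper bound with rate $\mathcal I^\kappa$. In particular:

1. If $K=1$, it satisfies the full LDP with rate function $\mathcal I$.
2. For every $K$ and every $x>x_*$,
$$\lim_{N\to\infty}\frac1N\log\mathbb P(\lambda_1(B+W)\le x)=-\sum_iI_{\theta_i}(x\wedge\rho(\theta_i)).$$

To deduce the last two statements, note that $2(I_\theta-\kappa V)'=(1-\kappa)(\omega-r)-(\gamma_\theta-r)$ is nondecreasing. Hence
$$I^\kappa_\theta(x)=I_\theta(x)\quad\text{whenever}\quad(1-\kappa)(\omega(x)-r)\le\gamma_\theta(x)-r.\tag{1}$$
This condition holds for all $x\ge x_*$ if $\kappa=1$, and on $[x_*,\rho(\theta)]$ for every $\kappa$.

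**Corollary 3 (rank one).** Let $\theta>0$ and let $v=v_N$ be real unit vectors. For $x\ge2$ put $\omega=\frac12(x+\sqrt{x^2-4})$ and $\gamma=\theta\vee\omega^{-1}$. In our normalization, Maïda's rate function is
$$I_\theta(x)=\tfrac12\Big[x(\omega-\gamma)-\tfrac12(\omega^2-\gamma^2)-\log\tfrac\omega\gamma\Big].$$
Consider the condition
$$\max_{|S|\le\sqrt N}\|P_Sv\|\to0,\tag{2}$$
which holds, for example, if $\|v\|_\infty=o(N^{-1/4})$.

(a) If (2) holds and $K=1$, then $\lambda_1(W+\theta vv^T)$ satisfies the LDP with rate $I_\theta$. For general $K$, both large deviation bounds hold with rate $I_\theta$ on the interval $\{x\ge2:(1-\kappa)\omega\le\gamma\}$, which extends strictly beyond $\rho(\theta)$.

(b) If (2) fails and the $\xi_{ij}$ are uniformly bounded, then the LDP with rate $I_\theta$ fails for all large $\theta$.

*Proof.* Part (a) follows from Theorem 2 and (1), with $\nu=\delta_0$. For (b), along a subsequence there are sets with $|S|\le\sqrt N$ and $\|P_Sv\|^2\ge c>0$. Also $\|P_SWP_S\|\le C|S|/\sqrt N\le C$. So $\lambda_1\ge c\theta-C>3$ surely when $\theta$ is large, whereas $I_\theta(5/2)<\infty$. ∎

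### 1.3 Method

For Theorem 1 we add the Gaussian matrix in $n$ steps. Each step needs only Gaussian concentration and a law of large numbers. A dynamical approach to the rank-one case, by stochastic calculus, is due to Donati-Martin and Maïda [10].

For Theorem 2 we delete a few rows so that the top eigenvectors become delocalized. We compare what remains with the GOE by Lindeberg's method for smoothed maxima (cf. [8]), carried out on the exponential scale. We then restore the rows one at a time, using an identity in the spirit of the step-by-step sum rules of [15]. The role of localization at the scale $N^{-1/4}$ was identified in [1, 9].

## 2. Reduction to finitely many eigenvalues

Write $\tilde X=B+Z$ and $X=B+W$. All our statements hold along any sequence of matrix sizes tending to infinity. For fixed $k$, let $\lambda(M)=(\lambda_i(M))_{i\le k}$ and $\mathbf I(x)=\sum_{i\le k}I_{\theta_i}(x_i)$. On $\mathbb R^k$, $|\cdot|$ is the sup norm and inequalities are coordinatewise.

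The function $\mathcal I$ is lower semicontinuous and each of its level sets lies in some $[x_*,L]^{\mathbb N}$, so it is good. By the standard net bound, $\|X\|$ and $\|\tilde X\|$ are exponentially tight. The upper bound in Theorem 1 therefore follows once we prove, for all $k$ and $x\in\mathbb R^k$,
$$\lim_{\varepsilon\downarrow0}\limsup_N\tfrac1N\log\mathbb P(|\lambda(\tilde X)-x|\le\varepsilon)\le-\beta\mathbf I(x).\tag{U}$$
The lower bound follows once we prove, for all $k$, all $\varepsilon>0$ and all $x_1\ge\dots\ge x_k>\rho(\theta_{k+1})$,
$$\liminf_N\tfrac1N\log\mathbb P(|\lambda(\tilde X)-x|\le\varepsilon)\ge-\beta\mathbf I(x).\tag{L}$$

Indeed, let $\mathcal I(x)<\infty$ and take a neighborhood of $x$ that constrains the first $k_0$ coordinates. Since $I_{\theta_i}(x_i)\to0$, we have $x_\infty:=\lim x_i=\lim\rho(\theta_i)$. For $a>x_\infty$, let $k\ge k_0$ be the least integer with $\rho(\theta_{k+1})<a$. Apply (L) to $(x_i\vee a)_{i\le k}$. For $k_0<i\le k$ we have $a\le\rho(\theta_i)$, so $I_{\theta_i}(x_i\vee a)\le I_{\theta_i}(x_i)$. Now let $a\downarrow x_\infty$.

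The same reductions apply to Theorem 2.

## 3. Proof of Theorem 1

### 3.1 Typical motion

For $t\ge0$ and $w\ge r$ put
$$H_t(w)=w+tG(w),\qquad c_t=\inf\{w>r:tg(w)\le1\},\qquad\rho_t(w)=\inf_{w'>w}H_t(w')=H_t(w\vee c_t),$$
with $H_0(w)=w$. Then $\rho_t'=(1-tg)_+$, so $\rho_t$ is nondecreasing and 1-Lipschitz. Also $\rho_t(w)$ is concave in $t$.

By Pastur's theorem [18], the ESD of $B+\sqrt tZ$ converges to $\nu_t$, the free convolution of $\nu$ with the semicircle law of variance $t$. By Gaussian concentration, fixed deviations of the ESD have superexponentially small probability. Biane's description of $\nu_t$ ([3]; see also [5, 7]) gives
$$\max\operatorname{supp}\nu_t=\rho_t(r),\qquad\int\frac{\nu_t(dy)}{H_t(w)-y}=G(w)\quad(w>c_t).\tag{3}$$
Let $\rho^{\nu_t}_u$ be the map $\rho_u$ built from $\nu_t$ in place of $\nu$. From (3) and $c_t\le c_{t+u}$ we get
$$\rho_u^{\nu_t}\circ\rho_t=\rho_{t+u}.\tag{4}$$

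The next lemma is the usual outlier formula (cf. [7]). We include a proof because we do not restrict the other outliers.

**Lemma 4.** Suppose $\|B\|$ is bounded, the ESD of $B$ tends to $\nu$, and $\lambda_i(B)\to\theta$ for a fixed $i$. Then $\lambda_i(B+\sqrt tZ)\to\rho_t(\theta)$ in probability and in mean.

*Proof.* The variance is $O(1/N)$. It therefore suffices to prove an upper bound on the mean and a lower bound in probability. By invariance, take $B$ diagonal with decreasing entries.

Let $u$ range over unit vectors whose first $i-1$ coordinates vanish, and let $z$ be a standard real or complex Gaussian vector. For $w>\theta$ and large $N$, the min-max principle and the Sudakov–Fernique inequality give
$$\mathbb E\lambda_i\le\mathbb E\max_u\big\{\langle u,Bu\rangle+2\sqrt{t/N}\operatorname{Re}\langle z,u\rangle\big\}\le w+\frac tN\sum_{j\ge i}\frac1{w-\lambda_j(B)}\longrightarrow H_t(w).$$

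For the lower bound, convergence of the ESD settles the case $\theta\le c_t$. Otherwise take $c_t<w<\theta$, put $x=H_t(w)$, and take $x'\in(\rho_t(r),x)$. Let $E$ be the span of the first $i$ coordinates and $M$ the compression of $B+\sqrt tZ$ to $E^\perp$. Let $F$ be the spectral subspace of $M$ below $x'$.

The compression of $B+\sqrt tZ-x$ to $E\oplus F$ has an invertible $F$-block. Its Schur complement is
$$B_E+\sqrt tZ_E-x+tY^*(x-M)^{-1}P_FY,$$
where $Y$ is the off-diagonal block of $Z$. Since $Y$ is independent of $M$, (3) shows that this equals $B_E-w+o(1)$ in probability. It is thus positive definite, so $\lambda_i>x$ with probability tending to one. ∎

### 3.2 A one-dimensional control problem

Let $t_j=j/n$. Consider sequences $w_0,\dots,w_n\ge r$ with $w_0=\theta$ and $w_n=\omega(x)$. Abbreviate $\omega=\omega(x)$ and $\gamma=\gamma_\theta(x)$.

**Lemma 5.** (a) If $x\ge x_*$ and $w_j\ge c_{t_j}$ for all $j$, then
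$$\frac n4\sum_{j=1}^n\big(\rho_{t_j}(w_j)-\rho_{t_j}(w_{j-1})\big)^2\ge I_\theta(x)-\frac{(\omega-\gamma)^2}{4n}.$$
(b) If $x>x_*$, there are sequences for which, as $n\to\infty$,
$$\frac n4\sum_{j=0}^{n-1}\big(\rho_{t_j}(w_{j+1})-\rho_{t_j}(w_j)\big)^2\to I_\theta(x).$$

*Proof.* Put $s=x-\gamma$ and $p=\frac12(s-G)$. Then
$$2p(w)=(x-H(w))+(w-\gamma),\qquad 2p(\omega)=\omega-\gamma,\qquad\int_\gamma^\omega p-p(\omega)^2=I_\theta(x).\tag{5}$$

(a) If $\theta\le\omega$, let $q=p_+$. If $\theta>\omega$, let $q=p$ and replace each $w_j$ by $w_j\vee\omega$, which does not increase the sum. In both cases $q$ is nondecreasing, $q(\omega)=p(\omega)$, and $\int_\theta^\omega q\ge\int_\gamma^\omega p$.

Let $\Phi_t(w)=\int_\theta^wq-tq(w)^2$, so that $\Phi_t'=q\,(1-tg)$. With $\Delta_j=\rho_{t_j}(w_j)-\rho_{t_j}(w_{j-1})$, we claim that
$$\Phi_{t_j}(w_j)-\Phi_{t_j}(w_{j-1})\le q(w_j)\Delta_j .$$
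If $w_{j-1}\ge c_{t_j}$, then $\Phi_{t_j}'=q\rho_{t_j}'$ between the two points, and the claim follows from the monotonicity of $q$. Otherwise $q=p_+$ and $w_{j-1}<w_j$, and we use $\Phi_{t_j}'\le q\rho_{t_j}'$. Hence
$$\tfrac n4\Delta_j^2\ge q(w_j)\Delta_j-\tfrac1nq(w_j)^2\ge\Phi_{t_{j+1}}(w_j)-\Phi_{t_j}(w_{j-1}).$$
The sum telescopes to at least $\int_\theta^\omega q-(1+\frac1n)q(\omega)^2$. Now use (5).

(b) If $\gamma=\omega$, then $\theta=\omega$ and a constant sequence works. Otherwise define $\tau(w)=(w-\gamma)/(2p(w))$ for $w\ne\gamma$ between $\gamma$ and $\omega$. There the two terms of $2p(w)$ in (5) have the same sign, so $0<\tau\le1=\tau(\omega)$.

We also have $\tau g<1$. If $\gamma>\omega$, this is because $g<1$ on $[\omega,\infty)$. If $\gamma<\omega$, it is because $2p(w)\ge G(\gamma)-G(w)>(w-\gamma)g(w)$.

Since $\tau'=(1-\tau g)/(2p)$, the function $\tau$ increases strictly from some $t_*\ge0$ to $1$ as $w$ moves from $\gamma$ to $\omega$. Let $w(t)$ be its inverse. For $t>t_*$ we have $w(t)\ge c_t$ and $H_t(w(t))=\gamma+ts$. Moreover,
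$$\rho_{t_*}(\theta)=\gamma+t_*s,\qquad t_*p(\gamma)=0.\tag{6}$$
Indeed, if $p(\gamma)\ne0$ or $g(\gamma)=\infty$, then $t_*=0$ and $\gamma=\theta$. Otherwise $s=G(\gamma)$ and $t_*=1/g(\gamma)$, so $c_{t_*}=\gamma\ge\theta$.

Set $w_j=\theta$ for $t_j\le t_*$, and $w_j=w(t_j)$ for $t_j>t_*$. Whenever $t_{j+1}>t_*$,
$$\rho_{t_j}(w_{j+1})=\gamma+t_js+2p(w_{j+1})/n .$$
So the $j$-th increment is $2p(w_{j+1})/n$ if $t_j>t_*$. It is $0$ if $t_{j+1}\le t_*$. The one remaining increment is $O(1/n)$ by (6): either $t_j=t_*=0$, or $t\mapsto\rho_t(\theta)$ is Lipschitz near $t_*$ by concavity. The sum therefore converges to
$$\int_{t_*}^1p(w(t))^2dt=p(\omega)^2-\int_\gamma^\omega(w-\gamma)p'(w)\,dw=\int_\gamma^\omega p-p(\omega)^2=I_\theta(x),$$
where we integrated by parts twice. ∎

### 3.3 Proof of (U)

Let $Z_1,\dots,Z_n$ be independent copies of $Z/\sqrt n$, and put $X_j=B+Z_1+\dots+Z_j$. Then $X_n$ has the law of $\tilde X$. Outside an event of arbitrarily large exponential cost, all $\|X_j\|$ are at most $L$ and the ESD of $X_j$ is within $\varepsilon_N$ of $\nu_{t_j}$. Here $L$ is large and $\varepsilon_N\to0$ slowly. We work under these restrictions.

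Fix a path $y_0=(\theta_i)_{i\le k},\,y_1,\dots,y_n=x$ in $\mathbb R^k$. Consider the event that $|\lambda(X_j)-y_j|\le\varepsilon$ for all $j$. For small $\varepsilon$ and large $N$ it is empty unless all $y_{j,i}\ge\rho_{t_j}(r)$. In that case write $y_{j,i}=\rho_{t_j}(w_{j,i})$ with $w_{j,i}\ge c_{t_j}$, and let
$$\Delta_j=\big(\rho_{t_j}(w_{j,i})-\rho_{t_j}(w_{j-1,i})\big)_{i\le k}.$$

Lemma 4, applied along subsequences, and (4) give
$$\big|\mathbb E[\lambda_i(X_j)\mid X_{j-1}]-\rho_{t_j}(w_{j-1,i})\big|\le\varepsilon+o(1),$$
uniformly over the permitted values of $X_{j-1}$. By the Hoffman–Wielandt inequality, $Z_j\mapsto\lambda(X_j)$ is 1-Lipschitz from the Hilbert–Schmidt norm to the Euclidean norm. Gaussian concentration in the direction $\Delta_j$ gives
$$\mathbb P\big(|\lambda(X_j)-y_j|\le\varepsilon\mid X_{j-1}\big)\le\exp\Big(-\frac{\beta Nn}4\big(\|\Delta_j\|_2-3\sqrt k\,\varepsilon\big)_+^2\Big).$$

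Multiply these bounds and apply Lemma 5(a) to each coordinate. As $\varepsilon\downarrow0$, every path ending at $x$ has exponential cost at least $\beta\mathbf I(x)-C/n$, where $C$ does not depend on the path or on $n$. The paths bounded by $L$ and ending at $x$ form a compact set. Take a finite cover, then let $L\to\infty$ and $n\to\infty$. This proves (U).

### 3.4 Proof of (L)

For each $i\le k$, take the sequence $(w_{j,i})_j$ given by Lemma 5(b) for $(\theta_i,x_i)$. For each $j$, sort the $w_{j,i}$ in decreasing order, and then replace them by $w_{j,i}\vee\theta_{k+1}$. The endpoints do not change, because $\omega(x_k)>\theta_{k+1}$.

Let $\Delta_{j,i}=\rho_{t_j}(w_{j+1,i})-\rho_{t_j}(w_{j,i})$. By the rearrangement inequality and the monotonicity of $\rho_t$, neither operation increases $\sum_{j,i}\Delta_{j,i}^2$. Put $w_{j,k+1}=\theta_{k+1}$.

Define $Y_0=B$ and
$$Y_{j+1}=Y_j+\sum_{i\le k}\Delta_{j,i}\,u_i(Y_j)u_i(Y_j)^*+Z_{j+1},$$
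where the $u_i(Y_j)$ are measurably chosen orthonormal top eigenvectors of $Y_j$. We claim that, in probability, $\|Y_j\|$ is bounded, the ESD of $Y_j$ tends to $\nu_{t_j}$, and $\lambda_i(Y_j)\to\rho_{t_j}(w_{j,i})$ for $i\le k+1$. This follows by induction. The finite-rank shift moves the top $k+1$ limits to the ordered values $\rho_{t_j}(w_{j+1,i})$, and then Lemma 4 and (4) apply. In particular $\lambda(Y_n)\to x$.

The relative entropy of the law of $(Y_j)$ with respect to that of $(X_j)$ is $\mathcal H=\frac{\beta Nn}4\sum_{j,i}\Delta_{j,i}^2$. The entropy inequality gives
$$\log\mathbb P(|\lambda(X_n)-x|\le\varepsilon)\ge-\frac{\mathcal H+\log2}{\mathbb P(|\lambda(Y_n)-x|\le\varepsilon)} .$$
Divide by $N$, let $N\to\infty$, and then let $n\to\infty$. This proves (L) and Theorem 1. ∎

## 4. Estimates for sub-Gaussian matrices

From now on $\beta=1$ and Assumptions A and B hold. Besides Pastur's theorem, we use three facts.

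**(F1)** By Huang and Tikhomirov [13], every convex 1-Lipschitz function $f$ of $(\xi_{ij})$ satisfies $\mathbb P(|f-\operatorname{Med}f|\ge t)\le2\exp(-c_Kt^2/\log N)$ for $t\ge1$.

**(F2)** $\lambda_1(D+W)-\lambda_1(D+Z)\to0$ in probability. This is a special case of the spectrum universality theorem of Brailovskaya and van Handel [6], applied after dropping the diagonal of the noise and truncating the $\xi_{ij}$ at $\log N$. By Lemma 4, it follows that $\lambda_1(D+W)\to x_*$.

**(F3)** There is $\kappa=\kappa(K)\in(0,1]$, with $\kappa(1)=1$, such that for every vector $\xi$ of distinct entries $\xi_{ij}$ and every matrix $0\preceq Q\prec1$,
$$\mathbb E\exp\big(\tfrac\kappa2\langle\xi,Q\xi\rangle\big)\le\det(1-Q)^{-\kappa/2}.$$

To prove (F3) for $K=1$, write $e^{\langle\xi,Q\xi\rangle/2}=\mathbb E_ze^{\langle Q^{1/2}z,\xi\rangle}$ with $z$ standard Gaussian, and integrate in $\xi$ first. For general $K$ and small $\kappa$, the Laplace transform form of the Hanson–Wright inequality [19] bounds the logarithm of the left side by $\frac\kappa2\operatorname{Tr}Q+C_K\kappa^2\operatorname{Tr}Q^2$. Now use $-\log(1-t)\ge t+t^2/2$. This is the $\kappa$ of Theorem 2.

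Everything in this section also applies to $\tilde X$, with $\kappa=1$.

**Notation.** Splitting $S$ into blocks of size at most $\sqrt N$, we can choose integers
$$\sqrt N\ll m_1\ll m_2\ll m_3\le N^{2/3}\quad\text{with}\quad\max_{|S|\le m_3}\|AP_S\|\to0 .$$
Call $S$ *small* if $|S|\le m_3$. There are $e^{o(N)}$ small sets. Let $M^S$ be $M$ with the rows and columns in $S$ deleted.

Fix $k$ and a level $b>x_*$, and put $b'=(x_*+b)/2$. A hat denotes the coordinatewise maximum with $b$. Let
$$\mathbf V(x)=\sum_{i\le k}V(x_i),\qquad\Psi(M)=\mathbf V(\hat\lambda(M)).$$

### 4.1 Good matrices

Given $L>b$ and $\zeta>0$, call a symmetric matrix $M$ *good* if $\|M\|\le L$, at most $N^{1/4}$ of its eigenvalues exceed $b'$, and
$$\frac1N\sum_{j\le\dim M}\frac1{z-(\lambda_j(M)\wedge b')}\le z-\omega(z)+\zeta\qquad\text{for all }z\ge b.\tag{7}$$
Given $\delta>0$, call $M$ *very good* if every symmetric matrix within $2\delta$ of $M$ in norm is good. By interlacing, both properties pass to principal submatrices.

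**Lemma 6.** The ESD of $X$ converges to $\nu_1$ superexponentially fast. For every $\zeta>0$ there is $\delta\in(0,\zeta]$ with the following property. For every $R$ there is $L$ such that $X$ is very good with probability at least $1-e^{-RN}$, for large $N$.

*Proof.* For each $a$, the function $\frac1N\operatorname{Tr}(X-a)_+$ is convex and $\sqrt2/N$-Lipschitz in $\xi$. Pastur's theorem and (F1) give the first statement.

The test functions in (7) are uniformly bounded and Lipschitz. By (3), their $\nu_1$-integrals equal $z-\omega(z)$. So for small $\delta$, outside a superexponentially small event, (7) holds for all matrices within $2\delta$ of $X$.

Decrease $\delta$ if necessary and pick $b''$ with $x_*<b''<b'-2\delta$. The function $f=\|(X-b'')_+\|_{HS}$ is the distance from $X$ to the convex set $\{M\preceq b''\}$. It is therefore convex and $\sqrt{2/N}$-Lipschitz in $\xi$. Its median is bounded, by (F2) and the bounded rank of $A$. If more than $N^{1/4}$ eigenvalues of $X$ exceed $b'-2\delta$, then $f\ge cN^{1/8}$. By (F1), this has probability at most $\exp(-c'N^{5/4}/\log N)$.

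Finally, choose $L$ by the exponential tightness of $\|X\|$. ∎

### 4.2 The cost of adding rows

**Lemma 7.** For $0<\alpha<\kappa$ there is $\zeta>0$ such that the following holds, with $\delta$ from Lemma 6 and any fixed $L$. Uniformly over disjoint small sets $S,T$,
$$\mathbb E\Big[e^{\alpha N(\Psi(X^S+\delta P_T)-\Psi(X^{S\cup T}))}\,\mathbf 1_{\{X^S\text{ very good}\}}\ \Big|\ X^{S\cup T}\Big]\le e^{o(N)} .$$

*Proof.* Fix $\alpha'\in(\alpha,\kappa)$. Since $\omega(b)>r$, we can choose $\zeta$ so that $\alpha(\omega-r)\le\alpha'(\omega-r-3\zeta)$ on $[b,\infty)$.

*Step 1: a deterministic inequality.* Let
$$M=\begin{pmatrix}d_0+a&h^T\\h&M'\end{pmatrix}.$$
Let $x_j$ and $y_j$ be the eigenvalues of $M$ and $M'$, and let $h_j$ be the coordinates of $h$ in an eigenbasis of $M'$. By interlacing, $\Omega=\bigcup_{i\le k}(\hat y_i,\hat x_i)$ is a disjoint union that contains no $y_j$. We have $\Psi(M)-\Psi(M')=\frac12\int_\Omega(\omega-r)$.

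For $\ell\in[0,\infty)^k$ and $y\le b'$ define
$$q_\ell(y)=\sum_{i\le k}\int_{\hat y_i}^{\hat y_i+\ell_i}\frac{dz}{z-y},\qquad\phi_\ell(y)=1-e^{-q_\ell(y)}.$$
Set $\phi_\ell(y)=1$ for $y>b'$. We claim that
$$\int_\Omega(z-d_0)\,dz\le\frac{a^2}2+\langle h,\phi_\ell(M')h\rangle\qquad\text{whenever }\ell\ge\hat x-\hat y.\tag{8}$$

By monotonicity it suffices to take $\ell=\hat x-\hat y$. By continuity, perturbing the $y_j$ downwards, we may assume that they are distinct and that all $h_j\ne0$. Put
$$F(z)=d_0+a-z+\sum_j\frac{h_j^2}{z-y_j},\qquad\Pi(z)=\prod_{i\le k}\frac{z-\hat y_i}{z-\hat x_i}=\exp\int_\Omega\frac{du}{z-u}.$$
The poles of $\Pi$ are eigenvalues of $M$, hence zeros of $F$. So $F\Pi$ has poles only at the $y_j$, with residues $h_j^2\Pi(y_j)$. At infinity,
$$\Pi(z)=1+\frac{|\Omega|}z+\frac{\int_\Omega u\,du+|\Omega|^2/2}{z^2}+O(z^{-3}).$$
Equating the coefficient of $1/z$ in $F\Pi$ with the sum of the residues gives
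$$\int_\Omega(z-d_0)\,dz=a|\Omega|-\tfrac12|\Omega|^2+\sum_jh_j^2\,(1-\Pi(y_j)).$$
All $\Pi(y_j)$ are nonnegative, and $\Pi(y)=e^{-q_\ell(y)}$ for $y\le b'$. This proves (8).

*Step 2: one random row.* Fix a good $M'$ and $d_0\le r+2\zeta$. Let $(a,h)=(\sqrt{2/N}\,\xi_0,\ \xi/\sqrt N)$ be a row of the Wigner matrix. Round $\hat x-\hat y$ up to $\ell\in(N^{-1}\mathbb Z)^k$. If $M$ is good, $\ell$ takes $O(N^k)$ values, and (7) gives
$$\sum_{y_j\le b'}q_\ell(y_j)\le N\int_\Omega(z-\omega(z)+\zeta)\,dz+C.$$
Together with (8) and the choice of $\zeta$, this yields
$$\alpha N(\Psi(M)-\Psi(M'))\le\frac{\alpha'}2\Big[\xi_0^2+\langle\xi,\phi_\ell(M')\xi\rangle-\sum_{y_j\le b'}q_\ell(y_j)\Big]+C.$$

For each fixed $\ell$, apply (F3) with $Q=\sigma\,(1\oplus\phi_\ell(M'))$, where $\sigma=\alpha'/\kappa<1$. Since $1-\sigma\phi\ge(1-\phi)^\sigma$, the determinant factors with $y_j\le b'$ are cancelled by the terms $q_\ell(y_j)$. At most $1+N^{1/4}$ factors remain, each equal to $(1-\sigma)^{-\kappa/2}$. Summing over $\ell$ gives
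$$\mathbb E\big[e^{\alpha N(\Psi(M)-\Psi(M'))}\mathbf 1_{\{M\text{ good}\}}\big]\le e^{CN^{1/4}}.\tag{9}$$

*Step 3: all rows of $T$.* Obtain $M^*$ from $X^S+\delta P_T$ by removing the contribution of $A$ to the rows and columns in $T$. This changes the matrix by $o(1)$ in norm. If $X^S$ is very good, it changes $\Psi$ by $o(1)$, and all principal submatrices of $M^*$ are good.

The matrix $M^*$ is built from $X^{S\cup T}$ by adding $|T|$ independent rows as in Step 2, with $d_0=D_{ii}+\delta$. Applying (9) successively gives the bound $\exp(C|T|N^{1/4}+o(N))=e^{o(N)}$. ∎

Since $\Psi$ is monotone, Markov's inequality gives the following consequence. For small sets $S_0\subset S$, an event $E$ determined by $X^S$, and $u\in\mathbb R$,
$$\mathbb P\big(E,\ \Psi(X^{S_0})-\Psi(X^S)\ge u,\ X\text{ very good}\big)\le e^{-\alpha Nu+o(N)}\,\mathbb P(E).\tag{10}$$

### 4.3 Delocalized eigenvalues

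Call a subspace *$m$-flat* if all its unit vectors satisfy $\|u\|_\infty\le2\sqrt{k/m}$. For $i\le k$ and $m\in\{m_1,m_2\}$ define
$$d^m_i(M)=\max_{\substack{E\ m\text{-flat}\\\dim E=i}}\ \min_{u\in E,\ \|u\|=1}\langle u,Mu\rangle .$$
By the min-max principle,
$$d^{m_2}\le d^{m_1}\le\lambda,\qquad d^m(M^S)\le d^m(M)\le\lambda(M^S)+C_k\|M\|\sqrt{|S|/m}.\tag{11}$$
The last inequality holds because $\|P_Su\|\le2\sqrt{k|S|/m}$ for unit vectors in an $m$-flat subspace.

**Lemma 8.** Fix $m\in\{m_1,m_2\}$ and $\varepsilon,R>0$. There is $J$ such that the following holds for large $N$ and each deterministic $S_0$ with $|S_0|\le m_3/2$. With probability at least $1-2e^{-RN}$, some $S\supset S_0$ with $|S\setminus S_0|\le Jm$ satisfies
$$\hat\lambda(X^S)\le\hat d^m(X^S)+\varepsilon .$$

*Proof.* Take $\alpha=\kappa/2$, and take $\zeta,\delta,L$ from Lemmas 6 and 7. Put $\eta=\min(\frac12,\frac\varepsilon{4L})$ and $c=\frac12(\omega(b)-r)\delta\eta^2$. Call $T$ *heavy for $S$* if $T\cap S=\emptyset$, $|T|\le m$, and
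$$\Psi(X^S+\delta P_T)-\Psi(X^{S\cup T})\ge c.$$

Fix disjoint sets $T_1,\dots,T_J$ outside $S_0$, each of size at most $m$, and let $S_j=S_{j-1}\cup T_j$. Condition successively on $X^{S_1},\dots,X^{S_J}$ and use Lemma 7. The probability that $X$ is very good and each $T_j$ is heavy for $S_{j-1}$ is at most $e^{-\alpha cJN+o(N)}$. There are $e^{o(N)}$ such sequences. Take $J>R/(\alpha c)$. Then, with the stated probability, $X$ is very good and successive deletion of heavy sets stops within $J$ steps, at a set $S$ with no heavy set.

Let the columns of $U$ be orthonormal eigenvectors for those $\lambda_i(X^S)$, $i\le k$, that exceed $b$. By Ky Fan's principle, adding $\delta P_T$ raises the sum of these eigenvalues by at least $\delta\|P_TU\|_{HS}^2$, and it lowers no eigenvalue. Also $V'\ge\frac12(\omega(b)-r)$ on $[b,\infty)$, and $\Psi(X^S)\ge\Psi(X^{S\cup T})$. As there is no heavy set, $\|P_TU\|_{HS}\le\eta$ whenever $|T|\le m$.

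At most $m$ rows of $U$ have norm greater than $\sqrt{k/m}$. Set these rows to zero. The first $i$ columns then span an $m$-flat subspace of dimension $i$. Each of its unit vectors is within $2\eta$ of a unit vector in the span of the first $i$ columns of $U$. So $d_i^m(X^S)\ge\lambda_i(X^S)-4L\eta$ whenever $\lambda_i(X^S)>b$. For the other $i$ there is nothing to prove. ∎

**Lemma 9.** Fix $y\in\mathbb R^k$ and a nonempty set $\mathcal M\subset\{m_1,m_2\}$. Let $\Theta(M)=\max_{m\in\mathcal M}|\hat d^m(M)-y|$. For all $\varepsilon,R>0$, uniformly over small $S$,
$$\mathbb P(\Theta(X^S)\le\varepsilon)\le e^{o(N)}\big(\mathbb P(\Theta(\tilde X^S)\le2\varepsilon)+e^{-RN}\big).$$
The same holds with $X$ and $\tilde X$ exchanged.

*Proof.* Choose $L$ so that each of $\|X\|$ and $\|\tilde X\|$ exceeds $L$ with probability at most $e^{-RN}$. In the definition of $d_i^m$, restrict the orthonormal frames of flat subspaces, and the unit vectors in their spans, to fine nets of size at most $e^{CN}$. This gives a function $\Theta'$ with $|\Theta-\Theta'|\le\varepsilon/3$ on $\{\|M\|\le L\}$.

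Let $F_0=N(\Theta'-4\varepsilon/3)_+$ and $t=3R/\varepsilon$. Then
$$\mathbf 1_{\{\Theta'\le4\varepsilon/3\}}\le e^{-tF_0}\le\mathbf 1_{\{\Theta'\le5\varepsilon/3\}}+e^{-RN}.$$
It therefore suffices to show that $\log\mathbb Ee^{-tF_0}$ differs by $o(N)$ between the two ensembles.

*Smoothing.* Index the entries by pairs $\pi=(i,j)$ with $i\le j$. The function $F_0$ is a tree of maxima and minima of bounded depth, each over at most $e^{CN}$ terms. Its leaves are affine functions of $\xi$. The linear part $\sum_\pi a_\pi\xi_\pi$ of a leaf is either $0$ or $\pm N\langle u,Wu\rangle$, where $u$ is a unit vector with $\|u\|_\infty=o(N^{-1/4})$. Put $p_\pi=3$ off the diagonal and $p_\pi=2$ on it. Uniformly over leaves,
$$\max_\pi|a_\pi|\le2\sqrt N\|u\|_\infty^2=o(1),\qquad\sum_\pi|a_\pi|^{p_\pi}\le CN^{3/2}\|u\|_\infty^2=o(N).$$

Replace each maximum by $\Lambda^{-1}\log\sum\exp(\Lambda\,\cdot)$, and each minimum by the same expression with $-\Lambda$. The resulting function $F$ satisfies $|F-F_0|\le CN/\Lambda$. Multiplying the Gibbs weights along branches gives a probability measure $\langle\cdot\rangle$ on the leaves, depending on $\xi$. By induction on the depth, the chain rule and Hölder's inequality give
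$$|\partial_\pi^pF|\le C_\Lambda\langle|a_\pi|^p\rangle\qquad(p=1,2,3).$$
The logarithmic derivative in $\xi_\pi$ of each leaf weight is $o(1)$, uniformly.

Set $f=e^{-tF}$ and $f_\pi=\langle|a_\pi|^{p_\pi}\rangle f$. For fixed $\Lambda$ and large $N$,
$$|\partial_\pi^{p_\pi}f|\le Cf_\pi,\qquad|\partial_\pi f_\pi|\le f_\pi,\qquad\sum_\pi f_\pi\le o(N)f.\tag{12}$$

*Interpolation.* Under $\mathbb E_s$, let each entry independently have its given law with probability $s$, and the standard Gaussian law otherwise. Then $\frac d{ds}\mathbb E_sf$ is the sum over $\pi$ of the differences obtained by giving entry $\pi$ the two laws.

Expand $f$ around $\xi_\pi=0$. The moments of order less than $p_\pi$ agree. By (12), the Taylor remainder is at most $C|\xi_\pi|^{p_\pi}e^{|\xi_\pi|}f_\pi|_{\xi_\pi=0}$, and also $f_\pi\ge e^{-|\xi_\pi|}f_\pi|_{\xi_\pi=0}$. Hence
$$\Big|\frac d{ds}\mathbb E_sf\Big|\le C\sum_\pi\mathbb E_s\big[f_\pi|_{\xi_\pi=0}\big]\le C'\sum_\pi\mathbb E_sf_\pi\le o(N)\,\mathbb E_sf .$$
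So $\log\mathbb E_1f-\log\mathbb E_0f=o(N)$. Let $N\to\infty$ and then $\Lambda\to\infty$. ∎

## 5. Proof of Theorem 2

Let $\varpi$ be the sum over $i\le k$ of the oscillations of $I_{\theta_i}$ on $[x_*,b]$. Then $\varpi\to0$ as $b\downarrow x_*$. The functions $I_\theta$ and $V$ are locally Lipschitz on $[x_*,\infty)$, and
$$(V-I_\theta)'=\tfrac12(\gamma_\theta-r)\ge0.\tag{13}$$

### 5.1 Two Gaussian estimates

Let $D_S$ be the $S$-block of $D$. For any sequence of small sets, $\|B-B^S\oplus D_S\|\to0$. So $B^S$ satisfies Assumption A with the same $\nu$ and the same $\theta_i$. After rescaling by a factor tending to 1, Theorem 1 applies to $\tilde X^S$. Choosing the worst $S$ for each $N$ shows that $\hat\lambda(\tilde X^S)$ satisfies the upper bound with rate $\mathbf I-\varpi$, uniformly over small $S$.

It follows that for closed $F\subset[b,\infty)^{2k}$, uniformly over small $S_0$,
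$$\begin{aligned}\limsup_N\tfrac1N\log\mathbb P\big(&\exists\text{ small }S\supset S_0:\ (\hat\lambda(\tilde X^S),\hat\lambda(\tilde X^{S_0}))\in F\big)\\&\le\varpi-\inf_{(z,z')\in F,\ z\le z'}\{\mathbf I(z)+\mathbf V(z')-\mathbf V(z)\}.\end{aligned}\tag{14}$$
To see this, restrict to very good $\tilde X$ and cover $[b,L]^{2k}$ by small boxes. Apply (10) to $\tilde X$ for each box and each $S$, and sum. Then let the mesh tend to $0$, $\alpha\uparrow1$ and $R\to\infty$.

Next, fix $y\in[b,\infty)^k$ and $S_0$ with $|S_0|\le m_3/2$. Suppose that $|\hat d^{m_1}(\tilde X^{S_0})-y|\le\varepsilon$. Then $\hat\lambda(\tilde X^{S_0})\ge y-\varepsilon$. By Lemma 8 and (11), outside an event of probability $2e^{-RN}$, some small $S\supset S_0$ has $\hat\lambda(\tilde X^S)\le y+2\varepsilon$. By (13), $\mathbf I-\mathbf V$ is nonincreasing in each coordinate. So (14) gives, uniformly in $S_0$,
$$\limsup_N\tfrac1N\log\mathbb P\big(|\hat d^{m_1}(\tilde X^{S_0})-y|\le\varepsilon\big)\le-\mathbf I(y)+\varpi+C\varepsilon.\tag{15}$$
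Here $C$ is bounded when $y$ and $\varepsilon$ are bounded.

### 5.2 The upper bound

Fix $x\in\mathbb R^k$. If some $x_i<x_*$, Lemma 6 shows that the local cost is infinite. So assume $x\in[x_*,\infty)^k$, and fix $\alpha<\kappa$.

Suppose $|\lambda(X)-x|\le\varepsilon$. Outside an event of probability $3e^{-RN}$, the matrix $X$ is very good and Lemma 8, with $S_0=\emptyset$ and $m=m_1$, provides a set $S$. By interlacing, some point $y$ of a fixed finite $\varepsilon$-net of $\{b\le y\le\hat x\}$ then satisfies
$$|\hat\lambda(X^S)-y|\le2\varepsilon,\qquad|\hat d^{m_1}(X^S)-y|\le3\varepsilon .$$
For fixed $S$ and $y$, (10) bounds the probability of all this by
$$e^{-\alpha N(\mathbf V(\hat x)-\mathbf V(y)-C\varepsilon)+o(N)}\;\mathbb P\big(|\hat d^{m_1}(X^S)-y|\le3\varepsilon\big).$$
By Lemma 9 and (15), the last probability is at most $e^{o(N)}\big(e^{-N(\mathbf I(y)-\varpi-C\varepsilon)}+e^{-RN}\big)$.

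Sum over $S$ and $y$. Let $N\to\infty$, $R\to\infty$, $\varepsilon\downarrow0$, $\alpha\uparrow\kappa$ and $b\downarrow x_*$, in this order. We obtain
$$\lim_{\varepsilon\downarrow0}\limsup_N\tfrac1N\log\mathbb P(|\lambda(X)-x|\le\varepsilon)\le-\sum_{i\le k}I_{\theta_i}^\kappa(x_i).$$
By Section 2, this proves the upper bound.

### 5.3 The lower bound when $\nu(\{r\})>0$

In this case $H(r)=\infty$, so $\gamma_\theta>r$ and (13) is strict. We prove (L) for $X$. Fix $x_1\ge\dots\ge x_k>\rho(\theta_{k+1})$, a number $R>\mathbf I(x)$, and $\varepsilon>0$ with $x_k-5\varepsilon>x_*$. Put
$$c=\min_{i\le k}\big[(V-I_{\theta_i})(x_i)-(V-I_{\theta_i})(x_i-\varepsilon)\big]>0.$$
Choose $b\in(x_*,x_k-5\varepsilon)$ with $\varpi<c/2$. Call an event *likely enough* if its probability is at least $e^{-N\mathbf I(x)-o(N)}$.

*The Gaussian deviation is delocalized.* By (L), the event $\{|\lambda(\tilde X)-x|\le\varepsilon'\}$ is likely enough for every $\varepsilon'\in(0,\varepsilon)$. Consider the part of it on which $\hat\lambda_i(\tilde X^S)\le x_i-\varepsilon$ for some $i$ and some small $S$. By (13) and (14), this part has exponential cost at least $\mathbf I(x)+c-\varpi-C\varepsilon'$. It is therefore negligible for small $\varepsilon'$.

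On the remaining part, apply Lemma 8 with $m=m_2$, and then (11). It follows that the event
$$\max_{m\in\{m_1,m_2\}}|\hat d^m(\tilde X)-x|\le2\varepsilon$$
is likely enough. By Lemma 9, so is the same event for $X$, with $4\varepsilon$ in place of $2\varepsilon$.

*Passing to a fixed submatrix.* On this last event, discard the possibility $\|X\|>L$ and apply Lemma 8 with $m=m_1$. We get a set $S$ with $|S|\le Jm_1=o(m_2)$. By (11),
$$x-4\varepsilon-o(1)\le d^{m_2}(X)-o(1)\le\lambda(X^S)\le\hat d^{m_1}(X)+\varepsilon\le x+5\varepsilon .$$
There are $e^{o(N)}$ choices of $S$. So for some deterministic small $S$, the event $E=\{|\lambda(X^S)-x|\le5\varepsilon\}$ is likely enough.

*Restoring the rows.* On $E$ we have $\lambda(X)\ge x-5\varepsilon$. If in addition $\lambda_i(X)>x_i+6\varepsilon$ for some $i$, then $\Psi(X)-\Psi(X^S)\ge\frac\varepsilon2(\omega(b)-r)$. By (10) and Lemma 6,
$$\mathbb P(|\lambda(X)-x|\le6\varepsilon)\ge(1-o(1))\,\mathbb P(E)-e^{-RN}.$$
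This proves (L) for $X$, and hence the lower bound.

### 5.4 The lower bound in general

We use approximation, in the spirit of [14]. For $\eta>0$ let $D'_{ii}=D_{ii}\wedge(r-\eta)$ and $B'=D'+A$. Then $\|B-B'\|\le2\eta$ for large $N$, and the limiting ESD of $B'$ has an atom at its right endpoint. Every subsequence has a further subsequence along which $B'$ satisfies Assumptions A and B. Let $\mathcal I'$ be the corresponding rate function.

Fix $x\in\mathbb R^{\mathbb N}$, and let $|\cdot|$ refer to the first $k$ coordinates. Along that subsequence,
$$\begin{aligned}\liminf\tfrac1N\log\mathbb P(|\lambda(B+W)-x|<6\eta)&\ge-\inf_{|y-x|<4\eta}\mathcal I'(y)\\&\ge\limsup\tfrac1N\log\mathbb P(|\lambda(B'+Z)-x|\le3\eta)\\&\ge\limsup\tfrac1N\log\mathbb P(|\lambda(B+Z)-x|<\eta)\ \ge\ -\mathcal I(x).\end{aligned}$$
The first inequality uses Section 5.3 for $B'$. The second and the last use Theorem 1 for $B'$ and $B$ respectively. Since $k$ and $\eta$ are arbitrary, Theorem 2 follows. ∎
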